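\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\lesW}{\le_{\mathrm{sW}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\eqsW}{\equiv_{\mathrm{sW}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\fop}[1]{{}^{1}#1}
\newcommand{\CN}{\mathsf{C}_{\N}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\dom}{\operatorname{dom}}

\title{Short proofs of two theorems on the first-order part of a problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

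\begin{abstract}
We give short proofs of the two principal theorems of Sold\`a and Valenti on first-order parts in the Weihrauch lattice. The first identifies the first-order part of the parallelization of a first-order problem, and of its jumps, with an unbounded finite parallelization. We prove it by storing the answer in the length of the output. The second states that the $n$-th jump of closed choice on $\N$ is not reducible to Ramsey's theorem for $(n+1)$-tuples and $k$ colors. We derive it from the fact that a function reducible to this form of Ramsey's theorem can be guessed with $k$ attempts by an $\emptyset^{(n)}$-computable enumeration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-reduction between two computational problems is often easiest to see on a small consequence of one of them. For Weihrauch reducibility, natural candidates are the consequences whose answer is a single number. Dzhafarov, Solomon, and Yokoyama \cite{DSY} showed that every problem $f$ has a strongest consequence of this kind, its \emph{first-order part} $\fop{f}$.

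Sold\`a and Valenti \cite{SV} developed the theory of this operator. Their paper has two principal theorems, and we prove both in full. The first says that $\fop{(\widehat f)}\eqW f^{u*}$ for every first-order $f$, where $f^{u*}$ is the unbounded finite parallelization. Its general form gives strong equivalences for all the jumps of $\widehat f$, provided that $\widehat f$ is a cylinder. The second says that $\CN^{(n)}\not\leW\RT^{n+1}_k$ for all $n$ and $k\ge 2$. It settles a question of Brattka and Rakotoniaina \cite[Question 7.10]{BR}, and its proof in \cite{SV} was obtained with Pauly.

After the background (Section~\ref{sec:background}), we recall the first-order part and compare our arguments with the earlier ones (Section~\ref{sec:fop}). Section~\ref{sec:ustar} proves the first theorem. Two direct reductions give a strong equivalence with no cylinder hypothesis, and the statement about jumps then follows from a single cycle of reductions.

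Section~\ref{sec:ramsey} proves the second theorem, and this is where the larger simplification occurs. We count how many guesses are needed to compute a function $\N\to\N$ that reduces to $\RT^{n+1}_k$, and then diagonalize. The only tools are compactness, the low basis theorem, and the limit lemma. No result of \cite{SV} is used in either section.

\section{Background}
\label{sec:background}

We refer to \cite{BGP} for represented spaces and to \cite{Soare} for computability theory. We write $\langle\cdot\rangle$ for the usual codings of pairs and sequences, and identify $k$ with $\{0,\dots,k-1\}$. A name for a number $m$ is any $q\in\Baire$ with $q(0)=m$. We fix the usual listing $(\Phi_w)_{w\in\Baire}$ of partial continuous functionals, in which $w$ consists of a program and an oracle.

A \emph{problem} is a partial multi-valued function $f:\subseteq X\rightrightarrows Y$ between represented spaces. A \emph{solution name} for $x\in\dom(f)$ is a name of an element of $f(x)$. We write $f\leW g$ if there are computable $\Phi,\Psi$ such that, whenever $p$ names an $f$-instance $x$, $\Phi(p)$ names a $g$-instance, and $\Psi(p,q)$ is a solution name for $x$ for every solution name $q$ of that $g$-instance. We write $f\lesW g$ if $\Psi$ can be chosen to use only $q$.

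The \emph{parallelization} $\widehat f$ solves an infinite sequence of $f$-instances. The \emph{jump} $f'$ has the same instances and solutions as $f$, but its input is a sequence converging to a name of the instance. Its $n$-th iterate is $f^{(n)}$. A problem $F$ is a \emph{cylinder} if $\mathrm{id}\times F\lesW F$. We use the following elementary rules in Section~\ref{sec:ustar}:
\begin{itemize}
\item $f\leW g$ implies $\widehat f\leW\widehat g$ \cite[Prop.\ 4.2]{BG};
\item if $F$ is a cylinder, then $g\leW F$ implies $g\lesW F$ \cite[Cor.\ 3.6]{BG};
\item $f\lesW g$ implies $f'\lesW g'$, and $(\widehat f)'\eqsW\widehat{f'}$ \cite[Props.\ 5.6 and 5.7]{BGM}.
\end{itemize}

The problem $\CN$ asks for an element of a non-empty set $A\subseteq\N$, given an enumeration of $\N\setminus A$. We write $[A]^r$ for the set of $r$-element subsets of $A$. The problem $\RT^r_k$ takes a coloring $c\colon[\N]^r\to k$ and asks for the characteristic function of an infinite \emph{homogeneous} set, that is, an infinite $H$ such that $c$ is constant on $[H]^r$.

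For an oracle $Y$, a $\Pi^0_1(Y)$ class is a subset of $k^\N$ whose complement is a $Y$-c.e.\ union of basic open sets. Section~\ref{sec:ramsey} uses three classical facts.
\begin{itemize}
\item \emph{Compactness.} For a uniform sequence of $\Pi^0_1(Y)$ classes, the set of indices of the empty ones is $Y$-c.e.
\item \emph{Low basis theorem} \cite{JS}. Every non-empty $\Pi^0_1(Y)$ class has a member $d$ with $(Y\oplus d)'\leT Y'$.
\item \emph{Limit lemma} \cite{Soare}. Every $Y'$-computable function is the pointwise limit of a uniformly $Y$-computable sequence of functions.
\end{itemize}

\section{The first-order part of a problem}
\label{sec:fop}

\begin{definition}
A problem with codomain $Y$ is \emph{first-order} if there is a computable injection $\iota\colon Y\to\N$ with computable inverse.

The \emph{first-order part} $\fop{F}$ of an arbitrary problem $F$ has as instances the pairs $(w,x)$ such that $x\in\dom(F)$ and $\Phi_w(q)(0)$ converges for every solution name $q$ of $x$. The solutions to $(w,x)$ are the values of these computations.
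\end{definition}

The basic property of this operator is \cite[Thm.\ 2.2]{DSY}. We include its proof.

\begin{proposition}
\label{prop:max}
For every problem $F$ we have $\fop{F}\leW F$. If $g$ is first-order and $g\leW F$, then $g\lesW\fop{F}$. In particular, $F\eqW G$ implies $\fop{F}\eqsW\fop{G}$.
\end{proposition}

\begin{proof}
For the first claim, solve $x$ and run $\Phi_w$ on the solution name. For the second, let $\Phi,\Psi$ witness $g\leW F$. Given $p$, compute $w$ such that $\Phi_w(q)(0)$ is the image under $\iota$ of the point named by $\Psi(p,q)$. Submit $(w,\Phi(p))$ to $\fop{F}$ and apply $\iota^{-1}$ to the answer. The last claim follows from the other two.
\end{proof}

\subsection{Earlier proofs and related ideas}

The equivalence $\fop{(\widehat f)}\eqW f^{u*}$ is \cite[Thm.\ 5.7]{SV}. Its original proof is already short. Ours is of similar length and rests on the same use of continuity, but it gives a strong equivalence. The saving comes in the general form, at the end of \cite[Sec.\ 5.1]{SV}. That proof uses an induction on jumps, the auxiliary notion of first-order cylinder, and a result commuting first-order parts with jumps, which in turn relies on compositional products. None of these is needed here.

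The proof of $\CN^{(n)}\not\leW\RT^{n+1}_k$ in \cite[Sec.\ 7.1]{SV} is the only one we know. It starts from $\RT^{n+1}_k\leW\RT^1_k*\WKL^{(n)}$. It then uses a lemma on jumps of bounding principles, a lemma moving $\LPO^k$ past $\WKL$, the implication operator, a jump inversion theorem, and relativized choice elimination. The case $n=0$ is quoted separately.

We keep one observation from that proof: after the reduction to singletons, there are only $k$ answers to consider. The other ingredients of our argument also have precedents. Lemma~\ref{lem:step} is the classical construction of a prehomogeneous set \cite{ER}, whose Weihrauch form is \cite[Cor.\ 4.14]{BR}. Combining it with the low basis theorem is due to Jockusch \cite{Jockusch}. Taking what is common to all members of a compact class is the idea behind choice elimination \cite[Thm.\ 5.1]{BdBP}. Bounded lists of guesses, and diagonalization against them, are standard in the study of bounded queries \cite{GM} and of traceability \cite{TZ}. Our contribution is to use such lists as the invariant of the induction, which makes the machinery above unnecessary.

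\section{The unbounded finite parallelization}
\label{sec:ustar}

The problem $f^{u*}$ solves instances of $f$ from a given list until a test on the solutions says that there are enough.

\begin{definition}
A \emph{stopping rule} is a set $S$ of finite square arrays of numbers, given by its characteristic function. It \emph{accepts} a finite sequence $(q_i)_{i<\ell}$ in $\Baire$ if $(q_i(j))_{i,j<\ell}\in S$.

An instance of $f^{u*}$ is a pair $(S,\mathbf x)$, where $\mathbf x=(x_i)_{i\in\N}\in\dom(\widehat f)$ and every sequence $(q_i)_{i\in\N}$ of solution names for the $x_i$ has an initial segment accepted by $S$. Its solutions are all these accepted initial segments.
\end{definition}

In \cite[Def.\ 5.1]{SV} the rule is presented as a functional that must halt within $\ell$ steps, and the authors allow any larger computable bound. Such a functional gives a decidable acceptance condition. Conversely, a table $S$ gives such a functional, which reads the array and looks it up in its oracle. We use only that acceptance is decidable and can be prescribed by a table, so the proofs apply to either presentation.

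The backward functional of a strong reduction cannot see the original input. It can, however, see the length of the output, and the stopping rule controls that length.

\begin{lemma}
\label{lem:length}
For every problem $f$, $\fop{(\widehat f)}\lesW f^{u*}$.
\end{lemma}

\begin{proof}
Let $(w,\mathbf x)$ be an instance of $\fop{(\widehat f)}$. Let $S$ accept $(q_i)_{i<\ell}$, where $\ell=\langle m,s\rangle$, exactly when $\Phi_w(\langle q_0,q_1,\dots\rangle)(0)$ outputs $m$ within $s$ steps, reading only digits $q_i(j)$ with $i,j<\ell$. This rule is uniformly computable from $w$.

On any infinite sequence of solution names the computation halts, say with output $m$. The initial segment of length $\langle m,s\rangle$ is then accepted for all large $s$. Hence $(S,\mathbf x)\in\dom(f^{u*})$.

Any solution to $(S,\mathbf x)$, say of length $\langle m,s\rangle$, extends to an infinite sequence of solution names, on which the computation outputs $m$. So $m$ solves $(w,\mathbf x)$, and it can be read off from the length.
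\end{proof}

\begin{lemma}
\label{lem:search}
For every first-order problem $f$, $f^{u*}\lesW\fop{(\widehat f)}$.
\end{lemma}

\begin{proof}
From each $m$ in the range of $\iota$ we can compute a fixed name $\nu(m)$ of $\iota^{-1}(m)$. Given $(S,\mathbf x)$, compute an index $w$ for the following procedure. On a name of $(y_i)_{i\in\N}\in\widehat f(\mathbf x)$, put $m_i:=\iota(y_i)$, search for $\ell$ such that $S$ accepts $(\nu(m_i))_{i<\ell}$, and output $\langle m_0,\dots,m_{\ell-1}\rangle$. The search ends because the $\nu(m_i)$ are solution names. Thus $(w,\mathbf x)$ is an instance of $\fop{(\widehat f)}$. Applying $\nu$ to the entries of any of its solutions gives a solution to $(S,\mathbf x)$.
\end{proof}

\begin{theorem}
\label{thm:parallel}
Let $f$ be a first-order problem.
\begin{enumerate}
\item $\fop{(\widehat f)}\eqsW f^{u*}\eqsW(\fop{f})^{u*}$.
\item If $\widehat f$ is a cylinder, then for every $n\in\N$,
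\[ \fop{\bigl((\widehat f)^{(n)}\bigr)}\eqsW(f^{(n)})^{u*}\eqsW(f^{u*})^{(n)}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The two lemmas give the first equivalence. By Proposition~\ref{prop:max}, $f\eqW\fop{f}$, so the parallelizations of $f$ and $\fop{f}$ have strongly equivalent first-order parts. Applying the first equivalence to $\fop{f}$ now gives the second.

(2) Put $F:=\widehat f$. We claim that
\[ \fop{(F^{(n)})}\lesW(f^{(n)})^{u*}\lesW(f^{u*})^{(n)}\lesW(\fop{F})^{(n)}\lesW\fop{(F^{(n)})}. \]
The first reduction is Lemma~\ref{lem:length} for $f^{(n)}$, since $F^{(n)}\eqsW\widehat{f^{(n)}}$. The second presents the stopping rule by constant approximations and changes nothing else. The third is Lemma~\ref{lem:search} with the jump applied $n$ times. For the last, $\fop{F}\lesW F$ because $F$ is a cylinder. Hence the first-order problem $(\fop{F})^{(n)}$ reduces to $F^{(n)}$, and Proposition~\ref{prop:max} applies.
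\end{proof}

\section{Ramsey's theorem}
\label{sec:ramsey}

Fix $k\ge1$. In this section $g$ is a total single-valued function $\N\to\N$.

The idea is as follows. A coloring of singletons has $k$ color classes. Running the backward functional on all of them produces at most $k$ guesses, one of which is correct. We show that raising the size of the tuples by one costs one Turing jump and no further guesses.

\begin{definition}
A \emph{$k$-trace} for $g$ is a sequence $(T_e)_{e\in\N}$ of sets such that $|T_e|\le k$ and $g(e)\in T_e$ for all $e$. It is \emph{$Z$-c.e.} if $\{\langle e,m\rangle: m\in T_e\}$ is $Z$-c.e.

An oracle $Z$ \emph{reduces $g$ to $\RT^r_k$} if there are uniformly $Z$-computable colorings $c_e\colon[\N]^r\to k$ and a $Z$-computable functional $\Psi$ such that $\Psi(e,H)=g(e)$ for every $e$ and every infinite $c_e$-homogeneous set $H$.
\end{definition}

If $g\leW\RT^r_k$, then $\emptyset$ reduces $g$ to $\RT^r_k$: run the reduction on the name $(e,0,0,\dots)$ of $e$.

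\begin{lemma}
\label{lem:step}
Suppose that $r\ge1$ and that $Z$ reduces $g$ to $\RT^{r+1}_k$. Then there is a non-empty $\Pi^0_1(Z')$ class $P$ such that, for every $d\in P$, the oracle $Z\oplus d$ reduces $g$ to $\RT^r_k$, by programs that do not depend on $d$.
\end{lemma}

\begin{proof}
Let $(c_e)_e$ and $\Psi$ witness the hypothesis. Regard $d\in k^\N$ as a sequence of colorings $d_e\colon[\N]^r\to k$. Let $P$ consist of those $d$ such that, for all $e$ and $b$, there is $y>b$ with
\begin{equation}
\label{eq:good}
c_e(s\cup\{y\})=d_e(s)\qquad\text{for all }s\in[\{0,\dots,b\}]^r.
\end{equation}
For fixed $e$ and $b$, the existence of such a $y$ depends on finitely many values of $d$ and is decided by $Z'$. So $P$ is a $\Pi^0_1(Z')$ class. To get a member of $P$, let $d_e$ be a cluster point, as $y\to\infty$, of the colorings $s\mapsto c_e(s\cup\{y\})$, with value $0$ when $y\in s$. Cluster points exist because the space of $k$-colorings of $[\N]^r$ is compact.

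Fix $d\in P$ and $e$. Put $x_0:=0$, and let $x_{j+1}$ be the least $y>x_j$ satisfying \eqref{eq:good} for $b=x_j$. This increasing sequence is computable from $Z\oplus d$, uniformly in $e$ and $d$. Write $x[A]:=\{x_j:j\in A\}$ and define
\[ \tilde c_e(t):=d_e(x[t])\quad(t\in[\N]^r),\qquad\tilde\Psi(e,H):=\Psi(e,x[H]). \]
If $j>\max t$, then $c_e(x[t]\cup\{x_j\})=\tilde c_e(t)$ by the choice of $x_j$. So whenever $H$ is infinite and $\tilde c_e$-homogeneous, $x[H]$ is infinite and $c_e$-homogeneous, and therefore $\tilde\Psi(e,H)=g(e)$.
\end{proof}

\begin{proposition}
\label{prop:trace}
If $Z$ reduces $g$ to $\RT^{n+1}_k$, then $g$ has a $Z^{(n)}$-c.e.\ $k$-trace.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $Z$ at once.

For $n=0$, let $T_e$ be the set of values of those computations $\Psi(e,c_e^{-1}(i))$, $i<k$, that converge. These sets are uniformly $Z$-c.e.\ and have at most $k$ elements. Some color class is infinite, so $g(e)\in T_e$.

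For $n\ge1$, let $P$ be the class given by Lemma~\ref{lem:step} for $r=n$.

Suppose that $n=1$. The construction for $n=0$ gives a single program which, with oracle $Z\oplus d$, enumerates sets $(T^d_e)_e$ that form a $k$-trace for $g$ whenever $d\in P$. Put
\[ T_e:=\bigcap_{d\in P}T^d_e. \]
Then $g(e)\in T_e$, and $|T_e|\le k$ because $P\ne\emptyset$. Moreover, $m\in T_e$ exactly when $\{d\in P:m\notin T^d_e\}$ is empty. This class is $\Pi^0_1(Z')$ uniformly in $e$ and $m$, so the trace is $Z'$-c.e.\ by compactness.

Suppose that $n\ge2$. The low basis theorem relative to $Z'$ gives $d\in P$ with $(Z\oplus d)'\leT Z''$, and hence $(Z\oplus d)^{(n-1)}\leT Z^{(n)}$. Since $Z\oplus d$ reduces $g$ to $\RT^n_k$, the induction hypothesis gives a $k$-trace that is c.e.\ in $(Z\oplus d)^{(n-1)}$, and so in $Z^{(n)}$.
\end{proof}

\begin{theorem}
\label{thm:ramsey}
For every $n\in\N$ and $k\ge2$, $\CN^{(n)}\not\leW\RT^{n+1}_k$.
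\end{theorem}

\begin{proof}
Let $W_e$ be the $e$-th $\emptyset^{(n)}$-c.e.\ set. Let $g(e)$ be the least $m\le k$ with $\langle e,m\rangle\notin W_e$, or $k$ if there is none. Suppose that some $W_e$ coded a $k$-trace $(T_j)_j$ for $g$. Then $T_e$ would omit one of the $k+1$ numbers $m\le k$, and $g(e)$ would be the least omitted one. This contradicts $g(e)\in T_e$. By Proposition~\ref{prop:trace}, $g\not\leW\RT^{n+1}_k$.

It remains to see that $g\leW\CN^{(n)}$. Since $g\leT\emptyset^{(n+1)}$, we have $g(e)=\lim_t h(e,t)$ for some $h\leT\emptyset^{(n)}$. The set
\[ A_e:=\{\langle m,s\rangle:(\forall t\ge s)\;h(e,t)=m\} \]
is non-empty, and $\emptyset^{(n)}$ enumerates its complement uniformly in $e$. Applying the limit lemma $n$ times to these enumerations, we compute from $e$ a name of $A_e$ as an instance of $\CN^{(n)}$. The first coordinate of any element of $A_e$ is $g(e)$.
\end{proof}

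\begin{remark}
The function $g$ in this proof takes at most $k+1$ values, and it reduces to $\RT^{n+1}_{k+1}$. Indeed, write $g(e)=\lim_{t_0}\cdots\lim_{t_n}a(e,t_0,\dots,t_n)$ with $a$ computable and bounded by $k$, and give $\{t_0<\dots<t_n\}$ the color $a(e,t_0,\dots,t_n)$. Choosing $t_0,\dots,t_n$ successively large in an infinite homogeneous set shows that its color is $g(e)$.

So the number of guesses in Proposition~\ref{prop:trace} cannot be lowered. We also recover $\RT^{n+1}_{k+1}\not\leW\RT^{n+1}_k$, a known separation due independently to Brattka and Rakotoniaina \cite{BR}, Hirschfeldt and Jockusch \cite{HJ}, and Patey \cite{Patey}.
\end{remark}

\section{Conclusions}

Theorems~\ref{thm:parallel} and~\ref{thm:ramsey} recover the two theorems of \cite{SV} in their full generality. Each proof also gives a little more. Theorem~\ref{thm:parallel}(1) is a strong equivalence with no cylinder hypothesis, and the separation in Theorem~\ref{thm:ramsey} is witnessed by a single-valued function with at most $k+1$ values. The original proof of the separation passes through a different strengthening, concerning the $\boldsymbol\Sigma^0_{n+1}$ bounding principle, which we have not reproved.

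Proposition~\ref{prop:trace} gives a necessary condition for a function to reduce to Ramsey's theorem. We do not know how far it is from being sufficient.

\begin{open}
Let $n\ge1$ and $k\ge2$. Which functions $g\leT\emptyset^{(n+1)}$ with an $\emptyset^{(n)}$-c.e.\ $k$-trace satisfy $g\leW\RT^{n+1}_k$?
\end{open}

\end{document}
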